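# A trace proof of the path basis theorem for simple modules of the partition algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, De Visscher and Enyang proved that the radical of a cell module of the partition algebra has an explicit basis indexed by non-permissible paths. The permissible paths therefore index a basis of the simple quotient. We give a short direct proof, for every level and every parameter $n\ge0$. An idempotent attached to a non-permissible path has trace zero on tensor space, so it acts there as zero, and this forces the required inner products to vanish. The composition factors of the cell modules, which are an input to the original proof, follow as a corollary.

## 1. Introduction

### Previous results

Martin [Ma] determined the composition factors of the cell modules of the partition algebra in characteristic zero, and Doran and Wales [DW] added the parameter $0$. Comes and Ostrik [CO] described the blocks of the corresponding Deligne category. Shalile [Sh] recovered the decomposition numbers using Jucys–Murphy weights and refined induction and restriction. Brundan and Vargas [BV] gave an independent treatment using an affine partition category and projective functors.

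Bowman, De Visscher and Enyang found explicit bases of the radicals and of the simple modules. This is their main result [BDE, Theorem 6.5 and Corollary 6.6], which they then apply to Kronecker coefficients. Theirs is the only proof of it that I know. It combines:

1. the theorem of Martin and Doran–Wales, carried to odd levels by a Morita equivalence, with a separate argument for $n=1$;
2. Enyang's recursion [En] for the norms of the seminormal basis vectors;
3. a restriction theorem for cell modules and another for simple modules;
4. an induction on the level, completed by a dimension count.

### What is new

We prove the same theorem, with the same basis, using none of these four ingredients. We work at one fixed level and assume nothing about blocks or decomposition numbers. The new step expresses each inner product that has to vanish as a multiple of a trace on tensor space.

Beyond the objects needed to state the theorem, the proof uses two classical facts: Schur–Weyl duality for a *large* parameter, where the algebra is semisimple, and Frobenius's formula for the dimension of a Specht module.

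Several ideas are borrowed. The reflection geometry comes from [BDK, BDE], and Lemma 1 is a reduced form of the description of residue classes in [BDE, §4], proved here from the definitions. Generic dimensions are used to study semisimplicity in [We, HR] and blocks in [CO]. Step 3 of our proof is a standard triangularity argument; compare [Mt, §2].

## 2. The theorem

Fix integers $n,k\ge0$ and write $k=2r+\epsilon$ with $\epsilon\in\{0,1\}$. The partition algebra $P_k(z)$ over $\mathbb Z[z]$ has a basis of diagrams. These are the set partitions of two rows of $r+\epsilon$ points; if $\epsilon=1$, the last points of the two rows must lie in the same block. Diagrams multiply by concatenation, with a factor $z$ for each closed component. Let $A=P_k(n)$ be the specialisation over $\mathbb Q$ at $z=n$. Modules are finite-dimensional right modules.

### Paths and cell modules

A *path* is a sequence of partitions $t=(t(0),\dots,t(k))$ with $t(0)=\varnothing$. Each odd step removes one box or does nothing, and each even step adds one box or does nothing. The *shape* of $t$ is $t(k)$, so the shapes are the partitions of size at most $r$. Let $\operatorname{Std}(\lambda)$ be the set of paths of shape $\lambda$. Write $\nu\rhd\lambda$ if $|\nu|<|\lambda|$, or if $|\nu|=|\lambda|$ and $\nu$ strictly dominates $\lambda$.

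Enyang and Goodman [EG] constructed a cellular basis $\{m_{ut}\}$ of $P_k(z)$ for this order, indexed by pairs of paths of equal shape. The cell module $\Delta(\lambda)$ of $A$ is the specialisation of a module over $\mathbb Z[z]$. It has a basis $\{m_t:t\in\operatorname{Std}(\lambda)\}$ and a symmetric bilinear form, whose radical $\operatorname{rad}\Delta(\lambda)$ is a submodule. The nonzero quotients $L(\lambda)=\Delta(\lambda)/\operatorname{rad}\Delta(\lambda)$ are the simple $A$-modules.

We use two immediate consequences of the cellular axioms [GL]. First, for $v\in\Delta(\lambda)$ and $u,t\in\operatorname{Std}(\nu)$,

$$
v\,m_{ut}=\begin{cases}\langle v,m_u\rangle\,m_t&\text{if }\nu=\lambda,\\ 0&\text{if }\nu\rhd\lambda.\end{cases}\tag{1}
$$

Second, the $m_{ut}$ of shapes $\nu\unrhd\lambda$ span an ideal $A^{\unrhd\lambda}$, and $A/A^{\unrhd\lambda}$ is filtered by cell modules of the remaining shapes.

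### The basis $g_t$

The commuting Jucys–Murphy elements $L_1,\dots,L_k$ of [HR] act triangularly [En, Proposition 3.15]. That is, $m_tL_i$ equals $c_t(i)m_t$ plus a combination of $m_s$ with $s\succ t$, for a fixed partial order $\succ$. The *contents* $c_t(i)$ are as follows, where a box $b$ in row $p$ and column $q$ has $c(b)=q-p$.

| Step $i$ | does nothing | adds or removes $b$ |
|---|---|---|
| $i$ even | $z-\lvert t(i)\rvert$ | $c(b)$ |
| $i$ odd | $\lvert t(i)\rvert$ | $z-c(b)$ |

The values of the contents at $z=n$ are the *residues*. Two paths, possibly of different shapes, lie in the same *residue class* if they have the same sequence of residues.

For a residue class $C$, let $E_C\in A$ be the idempotent that projects every module onto the simultaneous generalised eigenspace of the $L_i$ for these residues. Put

$$g_t=m_tE_C\qquad(t\in C).$$

The idempotent $E_C$ is a polynomial in the $L_i$ that takes the value $1$ at the residues of $C$. So $g_t$ equals $m_t$ plus higher terms, and $\{g_t:t\in\operatorname{Std}(\lambda)\}$ is a basis of $\Delta(\lambda)$. Since the $E_C$ are orthogonal,

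$$g_sE_C=g_s\quad(s\in C),\qquad\qquad g_sE_C=0\quad(s\notin C).\tag{2}$$

This is the basis used in [BDE]. There $g_t$ is defined as the value at $z=n$ of $\tilde f_t=m_tF_C$, where $F_C=\sum_{s\in C}F_s$. The $F_s$ are the seminormal idempotents over $\mathbb Q(z)$, which satisfy $\sum_sF_s=1$ and $F_sL_i=c_s(i)F_s$. Each $F_C$ is regular at $z=n$ [Mt, §3 and Lemma 4.2]. Since $F_C\prod_{s\in C}(L_i-c_s(i))=0$, the value of $F_C$ at $n$ maps every module into the generalised eigenspace of $C$. These values sum to $1$, so they are the $E_C$. We also write $f_t=m_tF_t$ for the seminormal vector.

### Permissible paths

To a partition $\lambda$ at level $i$ attach the vector $x=(x_0,x_1,x_2,\dots)$ given by

$$
x_0=\begin{cases}n-|\lambda|&i\text{ even},\\ n-1-|\lambda|&i\text{ odd},\end{cases}
\qquad\qquad x_a=\lambda_a-a\quad(a\ge1).
$$

At level $k$ we call this vector $x(\lambda)$. In these coordinates, paths are exactly the sequences of vectors that start at $(n,-1,-2,\dots)$, alternately lower and raise one coordinate by $1$, and satisfy $x_1>x_2>\cdots$ throughout. The steps that leave the partition unchanged are those that move $x_0$.

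For $j\ge1$, such a vector is on *wall $j$* if $x_0=x_j$. It is in *alcove $j$* if its coordinates are distinct and $x_0$ is the $j$-th largest. Every path starts in alcove $1$. A step changes each difference $x_0-x_a$ by at most $1$, so a path can enter or leave alcove $j$ only through wall $j$ or, if $j>1$, wall $j-1$.

A path is *non-permissible* if, for some $j$, it ends in alcove $j$ and the last wall it meets is wall $j$. All other paths are *permissible*. Thus a permissible path either ends on a wall, or stays in alcove $1$, or last enters its final alcove $j$ from wall $j-1$. This agrees with [BDE, Definition 6.1].

> **Theorem** ([BDE, Theorem 6.5 and Corollary 6.6]). Let $n,k\ge0$ and let $\lambda$ be any shape.
>
> (a) The $g_t$ with $t\in\operatorname{Std}(\lambda)$ non-permissible form a basis of $\operatorname{rad}\Delta(\lambda)$.
>
> (b) The images of the $g_t$ with $t\in\operatorname{Std}(\lambda)$ permissible form a basis of $L(\lambda)$.
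>
> (c) If $t$ is permissible and ends in alcove $1$, then $\tilde f_t=f_t$, so $g_t$ is the value of $f_t$ at $z=n$.

## 3. Two lemmas

Let $\sigma_j$ exchange the coordinates $x_0$ and $x_j$. It fixes wall $j$ pointwise and interchanges alcoves $j$ and $j+1$.

**Lemma 1.** *Every residue class $C$ is of one of three kinds.*

(i) *$C$ consists of a single path, which meets no wall.*

(ii) *All paths in $C$ have the same shape and end on a wall.*

(iii) *All paths in $C$ have the same last wall $j$. Half of them have one shape $\lambda$, in alcove $j$, and the other half have one shape $\mu$, in alcove $j+1$. Moreover $x(\mu)=\sigma_jx(\lambda)$ and $|\lambda|<|\mu|$.*

*The non-permissible paths are exactly the paths of the smaller shape in the classes of kind* (iii).

*Proof.* Suppose step $i$ moves a coordinate to the value $y$. By the table of contents above, its residue is $y$ if $i$ is even and $n-1-y$ if $i$ is odd. Given the multiset of coordinates before the step, $y$ and the multiset after the step determine each other. Hence two paths are in the same class if and only if they have the same multiset of coordinates at every level.

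Since $x_1>x_2>\cdots$, a vector is determined by its multiset together with $x_0$. It lies on a wall exactly when the multiset has a repeated entry, and then $x_0$ is that entry. In alcove $j$, the coordinate $x_0$ is the $j$-th largest entry. So the paths in $C$ meet walls at the same levels and at the same vectors, and two of them agree at any level where they are in the same alcove.

If the paths in $C$ meet no wall, they stay in alcove $1$, and (i) holds. If they end on a wall, (ii) holds. Otherwise they last meet a wall, say wall $j$, at some level $p<k$. After level $p$, each of them stays in alcove $j$ or stays in alcove $j+1$. Applying $\sigma_j$ at all levels after $p$ gives another path with the same multisets. This is an involution of $C$ that interchanges the two possibilities. The endpoint in alcove $j$ has the larger $x_0$, and hence the smaller size. So (iii) holds.

The last assertion is now the definition of a non-permissible path. ∎

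Let $\chi_\lambda$ be the trace function of $A$ on $\Delta(\lambda)$. The next lemma is the trace formula of [HR, Proposition 3.24], written in an antisymmetric form and specialised to $n$.

**Lemma 2.** *If $n\ge\epsilon$, there is an $A$-module $T$ such that*

$$
\operatorname{tr}_T=\sum_{|\lambda|\le r}D_\lambda\,\chi_\lambda,
\qquad\text{where}\quad
D_\lambda=\frac{(n-\epsilon)!}{\prod_{a=0}^r(x_a+r)!}\prod_{0\le a<b\le r}(x_a-x_b),\quad x=x(\lambda).
\tag{3}
$$

*Proof.* Let $T$ be tensor space. Its basis consists of the words of length $r+\epsilon$ in $\{1,\dots,n\}$, with last letter $n$ if $\epsilon=1$. A diagram $d$ sends a word $w$ to the sum of all words $w'$ for which labelling the top row by $w$ and the bottom row by $w'$ is constant on each block of $d$. Thus

$$\operatorname{tr}_T(d)=n^{\beta(d)-\epsilon},$$

where $\beta(d)$ is the number of blocks left when the two rows of $d$ are identified. This includes $n=\epsilon=0$, with the convention $0^0=1$.

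Now let $n$ vary. For all sufficiently large $n$, the algebra is semisimple, and the Schur–Weyl duality of Jones and Martin applies [HR, Theorem 3.22]. It says that $T$ is a direct sum of the modules $\Delta(\lambda)$, and that the multiplicity of $\Delta(\lambda)$ is the dimension of the Specht module of $\mathfrak S_{n-\epsilon}$ labelled by $(n-\epsilon-|\lambda|,\lambda_1,\dots,\lambda_r)$. (The labels in [HR, §3] agree with ours, since the $L_i$ have the same eigenvalues.) By Frobenius's formula [FH, (4.11)], this dimension is $D_\lambda$. So (3) holds for large $n$.

Fix a diagram $d$. Both $\operatorname{tr}_T(d)$ and $\chi_\lambda(d)$ are polynomials in $n$. Among the coordinates only $x_0$ depends on $n$, and

$$\frac{(n-\epsilon)!}{(x_0+r)!}=\prod_{b=1}^{r-|\lambda|}\frac1{n-\epsilon+b}.$$

So (3), evaluated at $d$, is an identity between rational functions of $n$ with no poles at $n\ge\epsilon$. It holds for infinitely many $n$, and therefore for all $n\ge\epsilon$. ∎

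## 4. Proof of the theorem

**Step 1. A trace identity.** Let $C$ be a class of kind (iii), with $j,\lambda,\mu$ as in Lemma 1. We claim that

$$\chi_\lambda(E_C\,a)=\chi_\mu(E_C\,a)\qquad\text{for all }a\in A.\tag{4}$$

If $n=0$ and $k$ is odd, every shape $\nu$ lies on a wall, because $x_0=-1-|\nu|=x_{|\nu|+1}$. There is then no class of kind (iii). So $n\ge\epsilon$, and Lemma 2 applies.

The partitions $\lambda$ and $\mu$ differ only in row $j$, so $\mu_j>0$ and $j\le r$. The expression for $D_\lambda$ is antisymmetric in $x_0,\dots,x_r$, and these coordinates are distinct in an alcove. Hence

$$D_\mu=-D_\lambda\ne0.$$

By (2), $E_C$ kills every cell module other than $\Delta(\lambda)$ and $\Delta(\mu)$. So (3) gives

$$\operatorname{tr}_T(E_C\,a)=D_\lambda\bigl(\chi_\lambda(E_C\,a)-\chi_\mu(E_C\,a)\bigr).$$

Take $a=1$. Both traces on the right equal $|C|/2$, by (2) and Lemma 1. Thus the idempotent $E_C$ has trace zero on $T$, and so it acts on $T$ as zero. The left side therefore vanishes for every $a$, which proves (4).

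**Step 2. Non-permissible vectors lie in the radical.** Let $t\in\operatorname{Std}(\lambda)$ be non-permissible. Its class $C$ is of kind (iii), and the other shape $\mu$ satisfies $\lambda\rhd\mu$.

Take any $u\in\operatorname{Std}(\lambda)$ and put $a=m_{ut}$. By (1), $a$ acts as zero on $\Delta(\mu)$. Also by (1), $E_C\,a$ acts on $\Delta(\lambda)$ as the map $v\mapsto\langle vE_C,m_u\rangle\,m_t$, whose trace is $\langle m_tE_C,m_u\rangle$. So (4) says that

$$\langle g_t,m_u\rangle=0.$$

Since $u$ was arbitrary, $g_t\in\operatorname{rad}\Delta(\lambda)$.

**Step 3. They span the radical.** Let $v=\sum_s\alpha_sg_s\in\operatorname{rad}\Delta(\lambda)$, and let $t\in\operatorname{Std}(\lambda)$ be permissible, with class $C$. We show that $\alpha_t=0$.

By Lemma 1, every path in $C$ has shape $\lambda$ or a shape of smaller size, and hence a shape $\unrhd\lambda$. By (2), $E_C$ kills each factor in the cell filtration of $A/A^{\unrhd\lambda}$. Being idempotent, it kills this whole quotient, so $E_C\in A^{\unrhd\lambda}$. By (1), this ideal annihilates $\operatorname{rad}\Delta(\lambda)$. Therefore

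$$0=vE_C=\sum_{s\in C\cap\operatorname{Std}(\lambda)}\alpha_sg_s,$$

and $\alpha_t=0$.

Steps 2 and 3 prove (a). Part (b) follows because the $g_t$ form a basis of $\Delta(\lambda)$. In (c) the path $t$ meets no wall, so its class is $\{t\}$ by Lemma 1, and $F_C=F_t$. ∎

**Example.** Let $n=2$ and $k=6$. Of the five paths of shape $\varnothing$, only

$$t=(\varnothing,\varnothing,(1),(1),(1),\varnothing,\varnothing)$$

meets a wall, namely wall $1$ at level $3$. Its class consists of $t$ and its reflection $(\varnothing,\varnothing,(1),(1),(2),(2),(3))$. Here $D_\varnothing=1$ and $D_{(3)}=-1$. So $g_t$ spans $\operatorname{rad}\Delta(\varnothing)$, and $\dim L(\varnothing)=4$.

## 5. The composition factors

Identity (4) also yields the structure theorem from which the original proof starts.

**Corollary** ([Ma, DW]; see [BDE, §4] for odd $k$). *If $x(\lambda)$ is in alcove $j$ and $\sigma_jx(\lambda)=x(\mu)$ with $|\mu|\le r$, then $\operatorname{rad}\Delta(\lambda)\cong L(\mu)\neq0$. In all other cases $\operatorname{rad}\Delta(\lambda)=0$.*

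*Proof.* In the other cases, Lemma 1 shows that there is no non-permissible path of shape $\lambda$, so the radical is zero. Suppose then that $\mu$ exists.

Choose a path of shape $\mu$ that stays at $\varnothing$ up to level $2(r-|\mu|)$, and afterwards adds a box at every even step and removes none. At that level the path is in alcove $1$, and it ends in alcove $j+1$, so its last wall comes later. From that level on, $x_0-x_{j+1}$ never increases, and it ends positive. So the last wall is not wall $j+1$. The path is therefore permissible, and $L(\mu)\ne0$.

Let $E$ be the sum of the $E_C$ over the classes of kind (iii) with shapes $\lambda$ and $\mu$. By Lemma 1, these classes consist exactly of the non-permissible paths of shape $\lambda$ and the permissible paths of shape $\mu$. By the theorem and (2), $E$ projects $\Delta(\lambda)$ onto its radical. It also kills $\operatorname{rad}\Delta(\mu)$ and acts as the identity on $L(\mu)$. Summing (4) over these classes gives

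$$\operatorname{tr}_{\operatorname{rad}\Delta(\lambda)}(a)=\chi_\lambda(Ea)=\chi_\mu(Ea)=\operatorname{tr}_{L(\mu)}(a)\qquad(a\in A).$$

In characteristic zero, modules with the same trace function have the same composition factors. As $L(\mu)$ is simple, $\operatorname{rad}\Delta(\lambda)\cong L(\mu)$. ∎
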